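# Exact Power Laws for Impulses of Any Strength in a Granular Chain under Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading velocity peak in a gravitationally compacted chain whose contact force is proportional to the power $p$ of the overlap, $1<p\le3$. For the full nonlinear equations and an impulse of any strength, we prove that the front converges to a fractional derivative of the Airy function. Its peak decays with depth as $n^{-\alpha}$, where $\alpha=2/[3(p+1)]$, with an explicit coefficient and a logarithmic factor at $p=3$. The Hertzian exponent is therefore $4/15$, and not the accepted $1/4$. For weak impulses in a Hertzian chain, the reflection coefficient of an impurity at depth $d$ decays as $d^{-1/3}$ and the echo at the top as $d^{-8/15}$. The reflection law also holds, in a time-averaged sense, at every impulse strength.

---

A chain of elastic beads is the simplest model of sound in granular matter. Without loading it carries Nesterenko's solitary wave [1]. When it stands vertically, its stiffness grows with depth, and a pulse spreads as it descends. Sen and coworkers simulated this case and proposed using the backscattered pulse to detect buried objects [2]. For that purpose one must know how the signal weakens with depth.

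Hong and Kim [3] simulated $10^3$ Hertzian grains. They fitted the exponents $\alpha=0.250$ for the leading velocity peak, $\beta=0.167$ for its reflection coefficient, and $\alpha+\beta$ for the echo. Hong, Ji, and Kim [4] then obtained $\alpha=\frac14(\frac13+\frac1p)$ from the Bessel modes of the linearized continuum and a scaling argument. Later work found exponents that drift with the strength of the impulse [5], and reflection exponents near $0.2$ [6]. These results rest on fits and formal arguments. In a uniformly compressed linear chain the front is known to be an Airy function [7].

In this Letter we prove the asymptotic laws. The pulse width found in Ref. [4] is confirmed, but the amplitude exponent is not. The spectrum launched from the soft top of the chain vanishes at zero frequency as a fractional power, and the front samples ever lower frequencies as it descends. We use weighted energy estimates of the kind familiar for Fermi–Pasta–Ulam lattices [8], and the discrete WKB method [9]. The versions we need are proved below. The main new step shows that energy conservation controls the nonlinear force at the front, even when grains lose contact.

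We number the grains of a semi-infinite chain $m=1,2,\dots$ from the top. The grain mass, the gravitational acceleration, and the static stiffness of the first contact are set to 1. Contact $m$ then carries the load $m$ and has static overlap $\delta_m=pm^{1/p}$. The downward velocities $v_m$ and excess overlaps $w_m$ obey

$$\dot v_m=f_{m-1}-f_m,\qquad \dot w_m=v_m-v_{m+1},\qquad f_m=m\left[(1+w_m/\delta_m)_+^p-1\right],\tag{1}$$

with $f_0=0$. The chain is at rest until $t=0$, when the first grain receives the velocity $v_i$. Hertzian contact is $p=3/2$, and the range $1<p\le3$ includes all four force laws of Ref. [3].

Put $a=1-1/p$, $\mu=p/(p+1)$, and $b=\mu-\frac12$. The sound speed, travel time, and accumulated dispersion are

$$c(x)=x^{a/2},\qquad \tau(x)=\int_0^x\frac{dx'}{c}=\frac{2\mu x}{c(x)},\qquad D(x)=\int_1^x\frac{dx'}{c^3}.\tag{2}$$

Subscripts denote values at integers. With $\Lambda=\sqrt\pi\,\mu^b/\Gamma(\mu)$, define

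$$\sigma_n=2D_n^{-1/3},\qquad A_n=\Lambda c_n^{-1/2}\sigma_n^{1+b},\qquad \Psi_\nu(s)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\zeta^\nu e^{\zeta^3/3+s\zeta}d\zeta.\tag{3}$$

The function $\Psi_\nu$ is the derivative of order $\nu$ of $\mathrm{Ai}(-s)$.

Our main result is the propagation law. *For every $1<p\le3$, every $v_i$, and every $\rho>0$, the solution of Eq. (1) satisfies*

$$v_n(\tau_n+s/\sigma_n)=A_n\left[v_i\Psi_b(s)+o(1)e^{\rho s}\right]\qquad(n\to\infty),\tag{4}$$

*where $o(1)$ is uniform in $s\in\mathbb R$.*

For $\nu>0$, the saddle point $\zeta=|s|^{1/2}$ shows that $\Psi_\nu$ is positive near $s=-\infty$. It changes sign, because $\int\Psi_\nu e^{-\rho s}ds=\rho^\nu e^{\rho^3/3}\to0$ as $\rho\to0$. Let $\Psi_\nu^*$ be its maximum before its first zero. The leading peak $v(n)$, taken over the corresponding time interval, therefore obeys

$$\frac{v(n)}{v_i}\sim\Lambda\Psi_b^*\left[\frac{4(3-p)}p\right]^{(1+b)/3}n^{-\alpha},\qquad \alpha=\frac2{3(p+1)}\qquad(p<3).\tag{5}$$

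For $p=3$ it is asymptotically proportional to $n^{-1/6}(\log n)^{-5/12}$. For Hertzian contact the Taylor series of $\Psi_{1/10}$ gives $v(n)\approx0.93\,v_i\,n^{-4/15}$.

We prove Eq. (4) in four steps. We write $\sigma=\sigma_n$ and take $\rho=1$. For other $\rho$ one uses $\sigma=\rho\sigma_n$, since the estimates need only $\sigma\asymp\sigma_n$. The letters $C$ and $\kappa$ denote large and small positive constants. These and the constants in $\lesssim$ may depend on $p$, $v_i$, and $\rho$, but not on depth, time, or frequency. Equation (2) gives

$$1/\log n\lesssim\sigma^3n/c_n^3\lesssim1,\tag{6}$$

and the logarithm is unnecessary for $p<3$.

The first step shows that energy does not outrun linear sound. Put $y_m=c_mw_m$, $\xi_m=w_m/\delta_m$, and $R_m=f_m-c_m^2w_m$. Then $|\xi_m|\asymp|y_m|/\tau_m$. The energy at site $m$ is $e_m=\frac12v_m^2+V_m$, where

$$V_m=m\delta_m\left[\frac{(1+\xi_m)_+^{p+1}-1}{p+1}-\xi_m\right].$$

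In the variables $(v,y)$, the linear part of Eq. (1) is skew-adjoint on $\ell^2$ by Carleman's condition $\sum1/c_m=\infty$. On bounded sets $|\partial R_m/\partial y_m|\lesssim c_m/\tau_m\lesssim1$, so there is a unique local solution. The energy flux past site $m$ is $O(c_m(e_m+e_{m+1}))$, so its time integral tends to zero along a subsequence of $m$. Energy is therefore conserved. This bounds every $\xi_m$, so the solution is global and

$$V_m\asymp y_m^2,\qquad|\xi_m|\lesssim1/\tau_m,\qquad|R_m|\lesssim e_m/\delta_m.\tag{7}$$

We claim that, for $r>0$ in any fixed bounded range,

$$\sum_{m\ge l}e_m(t)\lesssim\exp\left[r(t-\tau_l)+r^3D_l\right].\tag{8}$$

Put $q_{2m-1}=|v_m|$ and $q_{2m}=(2V_m)^{1/2}$. For $j=2m-1$ and $j=2m$, the power passing from $\frac12q_j^2$ to $\frac12q_{j+1}^2$ is $f_mv_m$ and $f_mv_{m+1}$, respectively. Its modulus is at most $c_m(1+Cq_{2m}/\tau_m)q_jq_{j+1}$.

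Let $k_1=0$. For these two $j$, let $k_{j+1}-k_j=2\,\mathrm{arsinh}(r/4c_m)$ if $m<l$, and $0$ otherwise. Set $Y_j=e^{k_j/2}q_j$, $Y_0=0$, and $N=\|Y\|_2^2$. Then

$$\dot N\le r\Big[N-\tfrac12\|\nabla Y\|_2^2+C\sum_j\frac{q_{2m}}{\tau_m}Y_jY_{j+1}\Big].$$

Since $k_{2m+1}\le r\tau_m$, the terms with $\tau_m\le(1+t)/2$ sum to $O(e^{rt/2})$. By energy conservation and $\|Y\|_\infty^2\le2\|Y\|_2\|\nabla Y\|_2$, the others contribute at most

$$\frac{C\|Y\|_4^2}{1+t}\le\frac{CN^{3/4}\|\nabla Y\|_2^{1/2}}{1+t}\le\tfrac12\|\nabla Y\|_2^2+\frac{CN}{(1+t)^{4/3}}.$$

Gronwall's inequality gives $N\lesssim e^{rt}$. Since $k_{2l-1}\ge r(\tau_l-\tau_1)-r^3D_l$, Eq. (8) follows.

Take $r=2\sigma$ and $0\le\tau_*\le\tau_n$. Using Eq. (8) for $t<\tau_*$ and energy conservation afterwards, we get

$$\int_0^\infty e^{\sigma(\tau_*-t)}\sum_{\tau_m\ge\tau_*}e_m(t)\,dt\lesssim\sigma^{-1}.\tag{9}$$

The second step describes the linearized chain uniformly in frequency. Let $G_{nm}(t)=G_{mn}(t)$ be the velocity of grain $n$ after a unit impulse on grain $m$. Put $K_{nm}=G_{n,m+1}-G_{nm}$, so that $|K_{nm}|\le2$. A hat denotes the Laplace transform at $z=\sigma+i\omega$, and $\lambda=|z|/\sigma$. Away from sources the transformed forces obey

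$$F_{m+1}+F_{m-1}=2\cosh\theta_m\,F_m,\qquad\theta(x)=2\,\mathrm{arsinh}\frac z{2c(x)},\qquad \mathrm{Re}\,\theta>0.\tag{10}$$

Let $\psi$ be a decaying solution. Let $\varphi$ be the solution with $\varphi_0=0$ and $\varphi_{m+1}\psi_m-\varphi_m\psi_{m+1}=1$. Substitution gives

$$\hat G_{nm}=\frac{(\varphi_m-\varphi_{m-1})(\psi_{n-1}-\psi_n)}z\quad(m\le n),\qquad\hat K_{nm}=\frac{z\varphi_m(\psi_{n-1}-\psi_n)}{c_m^2}\quad(m<n).\tag{11}$$

Put $\chi=\cosh(\theta/2)$, so that $\sinh\theta=z\chi/c$, and define

$$\Theta(x)=z\tau_1+\int_1^x\theta,\qquad u^\pm=(\sinh\theta)^{-1/2}e^{\pm\Theta},\qquad Q=|u^+/u^-|,$$

$$\eta=(1+|\chi|^{-2})/x,\qquad\epsilon_m=\eta_m^2(1+|\sinh\theta_m|^{-1}),\qquad\mathcal E_m=\sum_{j\ge m}\epsilon_j.$$

From $\chi^2=1+z^2/4c^2$ we have

$$|\chi|^2\ge\max\left(\sigma,\big||\omega|-2c\big|\right)/2c.\tag{12}$$

Thus $|\chi|\gtrsim1$ outside the turning zone $c\le|\omega|\le4c$. Everywhere, $|\chi|^{-2}\lesssim\lambda$ and $\eta\lesssim1/(\sigma\tau)$.

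Sites outside the zone contribute $O(1/(\sigma\tau_m))$ to $\mathcal E_m$. Inside it, with $2c(x_0)=|\omega|$, we have $|\chi_j|^2\gtrsim\sigma/c+|j-x_0|/x_0$ and $\epsilon_j\lesssim x_0^{-2}|\chi_j|^{-5}$. When $\sigma\tau(x_0)\gtrsim1$, the zone therefore contributes $O(\sigma^{-3/2}x_0^{3a/4-1})$.

Accordingly, put $M_0=\lceil L_0\sigma^{-2\mu}\rceil$. Let $M=M_0$ for $|z|\le1$, and $M=\lceil L_0\sigma^{-6/(4-3a)}\rceil$ for $|z|>1$. For a large fixed $L_0$, both $\eta_m$ and $\mathcal E_m$ are small for $m\ge M$. Also $M\le n^{1/2-\kappa}$. We have $\sigma\tau_M\lesssim1$ in the first case and $\sigma\tau_M\lesssim1/\sigma\le\lambda$ in the second.

Now $\theta'=-(a/x)\tanh(\theta/2)$ and $h\equiv-\frac12\theta'\coth\theta=a(2-\chi^{-2})/4x$ are $O(\eta)$, and their derivatives are $O(\eta^2)$. Hence

$$\frac{u^\pm_{m+1}}{u^\pm_m}=e^{\pm\theta}\left[1+h\pm\tfrac12\theta'+O(\eta^2)\right],\qquad\frac{u^\pm_{m-1}}{u^\pm_m}=e^{\mp\theta}\left[1-h\pm\tfrac12\theta'+O(\eta^2)\right].\tag{13}$$

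The first-order terms cancel in the sum. So $u^\pm$ satisfy Eq. (10) up to $O(\eta^2e^{\mathrm{Re}\,\theta}|u^\pm|)$, and their Wronskian is $2+O(\eta)$.

Write an exact solution as $F_j=X_m^+u_j^++X_m^-u_j^-$ at $j=m,m+1$. Cramer's rule gives

$$|X_m^\pm-X_{m-1}^\pm|\,|u_m^\pm|\lesssim\epsilon_m\left(|X_{m-1}^+u_m^+|+|X_{m-1}^-u_m^-|\right).\tag{14}$$

Since $Q_m$ increases, forward iteration increases $|X_m^+|+|X_m^-|/Q_m$ by at most a bounded factor. Backward iteration from $(X^+,X^-)=(0,1)$, at a site tending to infinity, produces $\psi$ with $Q_m|X_m^+|+|X_m^--1|\lesssim\mathcal E_m$. Thus $|\psi_m|\asymp|u_m^-|$ for $m\ge M$. For $m>M$ and $|z|\le c_m/2$ we get

$$\psi_{m-1}=u_{m-1}^-\left[1+O\!\left(\tfrac1{\sigma\tau_m}\right)\right],\qquad\psi_{m-1}-\psi_m=(1-e^{-\theta_m})u_{m-1}^-\left[1+O\!\left(\tfrac1{\sigma\tau_m}\right)\right].\tag{15}$$

Consequently $|\psi_{m-1}-\psi_m|\lesssim|zu_{m-1}^-|/c_m$. For larger $|z|$ this last bound follows from the triangle inequality.

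To control $\varphi$, let $F_m=\varphi_{\min(m,M)}\psi_{\max(m,M)}$, which solves Eq. (10) with a unit source at $M$. Multiplying its equation by $\bar z\bar F_m$, summing, and taking real parts gives

$$\sigma\left(\|\nabla F\|_2^2+|z|^2\|F/c\|_2^2\right)\le|zF_M|.$$

The same computation without a source shows $\psi_0\ne0$, so $\varphi$ exists. Since $|F_m|^2\le m\|\nabla F\|_2^2$, we have $|F_m|\le\lambda M$ for $m\le M$. On $[0,M]$ the differences of $F$ have mean $F_M/M$, and by Eq. (10) they vary by $O(\lambda|z|^2\tau_M^2)$. Hence $|F_m|\lesssim\lambda^Cm$ there. Also $M|\sinh\theta_M|\lesssim\lambda^C$.

Beyond $M$, split $\varphi$ into $(\varphi_M/\psi_M)\psi$ and the solution with values $0,1/\psi_M$ at $M,M+1$. Forward iteration of the latter yields the second of the bounds

$$|\varphi_m|\lesssim\lambda^C\frac mM|u_M^+|\quad(m\le M),\qquad|X_m^+|+\frac{|X_m^-|}{Q_m}\lesssim1+\lambda^C\frac{Q_M}{Q_m}\quad(m\ge M),\tag{16}$$

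where $X^\pm$ now belong to $\varphi$.

The third step bounds the effect of the nonlinearity. It uses the lag of high frequencies behind the front, in the form

$$\mathrm{Re}\,\theta\ge\frac\sigma c-C\frac{\sigma^3}{c^3}+\kappa\frac\sigma c\log\left(1+\frac{\omega^2}{c^2}\right).\tag{17}$$

For small $|\omega|/c$ this follows from $\theta=z/c-z^3/24c^3+\cdots$, whose remainder has real part $O(\sigma|z|^4/c^5)$. It extends to $|\omega|\le8c$ because $2\cosh(\mathrm{Re}\,\theta/2)=|z/2c+i|+|z/2c-i|$ increases with $|\omega|$. For $|\omega|\ge8c$ it follows from $\mathrm{Re}\,\theta\ge2\log(|\omega|/2c)$.

For $m\ge\sqrt n$ we have $\sigma(\tau_m-\tau_M)\ge n^\kappa$, so Eq. (17) makes $\lambda^CQ_M/Q_m$ bounded. It also gives $|e^{\Theta_m-\Theta_{n-1}}|\lesssim e^{-\sigma(\tau_n-\tau_m)}H_m$ for $m<n$, where

$$H_m=\exp\left[-\kappa\sigma\int_m^{n-1}\log(1+\omega^2/c^2)\frac{dx}c\right].$$

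Put $\Omega_m^2=c_n^3/[\sigma(n-m)]$. For each $k$ there is an $L$ such that

$$H_m\lesssim(1+\omega^2/\Omega_m^2)^{-k}\quad(m\le n-Lc_n/\sigma),\qquad H_m\lesssim\lambda^{-k}e^{-\sigma\tau_M}\quad(m\le\sqrt n).\tag{18}$$

The first bound follows from $c\le c_n$ and Bernoulli's inequality. For the second, $\int_{\sqrt n}^{n-1}c^{-3}dx\gtrsim\sigma^{-3}$ gives $H_m\le e^{-\kappa\omega^2/\sigma^2}$ when $|\omega|\le c(\sqrt n)$. For larger $|\omega|$ we have $\lambda\ge n^{a/4}$, and the first bound with Eq. (6) gives any power of $1/\lambda$. Finally $H_m\le e^{-\kappa/\sigma^2}$ for $|z|>1$, so the factor $H_m^{1/2}$ absorbs $e^{\sigma\tau_M}$.

Put $\bar m=\max(m,M_0)$. Combining these estimates gives

$$\frac{|\varphi_m(\psi_{n-1}-\psi_n)|}m\lesssim\frac1m\sqrt{\frac{c_m}{c_n}}\,\frac{H_m\,e^{-\sigma(\tau_n-\tau_m)}}{|\chi_m\chi_{n-1}|^{1/2}}\qquad(\sqrt n\le m<n),\tag{19}$$

$$\frac{|\varphi_m(\psi_{n-1}-\psi_n)|}m\lesssim\frac1{\bar m}\sqrt{\frac{c_{\bar m}}{c_n}}\,\lambda^{-k}e^{-\sigma(\tau_n-\tau_m)}\qquad(m<\sqrt n).\tag{20}$$

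By Eq. (12), the mean of $|\chi|^{-1}$ over any frequency interval centered at zero is bounded. Also $\Omega_m\gtrsim\sigma$ and $\delta_mc_m^2=pm$. Inverting the Laplace transform therefore gives, for $m\le n-Lc_n/\sigma$,

$$\frac{|K_{nm}(t)|}{\delta_m}\lesssim B_m e^{\sigma(t-\tau_n+\tau_m)},\qquad B_m=\frac1{\bar m}\sqrt{\frac{c_{\bar m}}{c_n}}\times\begin{cases}\sigma^2,&m<\sqrt n,\\ \Omega_m^2,&m\ge\sqrt n.\end{cases}\tag{21}$$

We insert Eqs. (7) and (21) into Duhamel's formula

$$v_n(t)-v_iG_{n1}(t)=\int_0^t\sum_mK_{nm}(t-t')R_m(t')\,dt'.$$

Group the sites into slabs $j\le\sigma\tau_m<j+1$. On each slab, either expression for $B_m$ varies by a bounded factor. Applying Eq. (9) to each slab bounds the contribution of these sites by $e^{\sigma(t-\tau_n)}$ times

$$C\int_0^{n-1}\frac{B(x)}{c(x)}dx\lesssim\frac{\sigma^2}{c_n^{1/2}}\left[c_{M_0}^{-1/2}+n^{-a/8}\log^2n\right]\lesssim\sigma A_n.$$

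Here we used Eq. (6), $c_{M_0}^{-1/2}\asymp\sigma^b$, and $M_0\le n^{1/2-\kappa}$.

For the remaining sites $m>n-Lc_n/\sigma$, we use $|K_{nm}|\le2$ and Eq. (9). They contribute $e^{\sigma(t-\tau_n)}$ times $C/(\sigma\delta_n)\lesssim\sigma^2c_n^{-1}\log n\lesssim\sigma A_n$. Hence, for any impulse,

$$|v_n(t)-v_iG_{n1}(t)|\lesssim\sigma A_ne^{\sigma(t-\tau_n)}.\tag{22}$$

The fourth step evaluates $G_{n1}$. Fix $\zeta=z/\sigma$ and put $\ell=\sigma^{-2\mu}$. The solution $P_m=\psi_0\varphi_m$ obeys

$$P_m=m+z^2\sum_{1\le j<m}(m-j)j^{-a}P_j.$$

The iterates of this Volterra equation are Riemann sums. At $m=\lfloor\ell x\rfloor$ they give $P_m/\ell\to\Phi(x)$ and $P_{m+1}-P_m\to\Phi'(x)$, where $\Phi''=\zeta^2x^{-a}\Phi$, $\Phi(0)=0$, and $\Phi'(0)=1$. Explicitly,

$$\Phi(x)=\Gamma(1+\mu)(\mu\zeta)^{-\mu}x^{1/2}I_\mu(\zeta\tau(x)).$$

Evaluate the Wronskian $\psi_0=(P_{m+1}-P_m)\psi_m+P_m(\psi_m-\psi_{m+1})$ by Eq. (15). Let $n\to\infty$ and then $x\to\infty$, using $I_\mu(y)\sim I_\mu'(y)\sim e^y/\sqrt{2\pi y}$. The result is $\varphi_1=1/\psi_0\sim\Lambda z^\mu$.

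Since $\Theta_n=z\tau_n-\zeta^3/3+O(\sigma^2)$, Eqs. (11), (15), and (20) give

$$\frac\sigma{A_n}e^{z\tau_n}\hat G_{n1}\to\zeta^be^{\zeta^3/3},\qquad\left|\frac\sigma{A_n}e^{z\tau_n}\hat G_{n1}\right|\lesssim\lambda^{-k}\quad\text{for every }k.\tag{23}$$

Dominated convergence in the inversion integral, together with Eq. (22), proves Eq. (4). The factor $\zeta^b$ is the one missing from the scaling argument of Ref. [4]. Omitting $\sigma_n^b$ from $A_n$ reproduces the exponent found there.

A formal calculation, which is not part of the proof, suggests why simulations gave $0.250$. The sum $\sum_{j<m}(m-j)j^{-a}$ contains the constant term $-\zeta_R(-1/p)$, where $\zeta_R$ is Riemann's function. This multiplies $\hat G_{n1}$ by $1-\zeta_R(-1/p)z^2$, and the Hertzian peak by about $1-0.4n^{-1/3}$. The local exponent is then close to $0.25$ for $n$ between 500 and 1000.

We turn to backscattering. Give a fixed number of consecutive grains, beginning at depth $d$, fixed positive masses $1+\gamma_m$ with $\gamma=\sum\gamma_m\ne0$. We include the resulting change of the static load, which becomes $m+\gamma$ below them. A tilde refers to this chain, and the scattered signal is $v_n^s=\tilde v_n-v_n$. From now on $\sigma=\sigma_d$, and constants may depend on the $\gamma_m$.

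*Let $d\to\infty$ with $n\le d$ and $n/d\to\vartheta\in(0,1]$, and put $S=2-\vartheta^{(3-p)/2p}$. In the linearized chain, uniformly for $s$ bounded above,*

$$v_n^s\!\left(2\tau_d-\tau_n+\frac{S^{1/3}s}\sigma\right)=-\frac{v_i\gamma\sigma A_d}{2\sqrt{c_nc_d}}\,S^{-(2+b)/3}\left[\Psi_{1+b}(s)+o(1)\right],\tag{24}$$

$$v_1^s\!\left(2\tau_d+\frac{2^{1/3}s}\sigma\right)=-v_i\gamma A_d^2\,2^{-(2+2b)/3}\left[\Psi_{1+2b}(s)+o(1)\right].\tag{25}$$

*In the nonlinear chain with $p<3$ and any $v_i$, Eq. (24) holds for $d-n=O(d^{1/3})$ after integration against any smooth compactly supported function of $s$.*

To prove the linear statements, let $Z_m=z\psi_{m-1}/(\psi_{m-1}-\psi_m)$ be the impedance of the chain from grain $m$ downward, and put $\Delta Z=\tilde Z_d-Z_d$. For grains $n\le d$, the impurity acts as an extra force $-\Delta Z\,\hat{\tilde v}_d$ on grain $d$ of the pure chain. Hence

$$\hat v_n^s=-v_i\hat G_{nd}\,T\,\hat G_{d1},\qquad T=\frac{\Delta Z}{1+\Delta Z\,\hat G_{dd}}=\frac{\hat G_{dd}-\hat{\tilde G}_{dd}}{\hat G_{dd}^{\,2}}.\tag{26}$$

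For fixed $\zeta$, iteration of Eq. (14) from $\lceil\sqrt d\rceil$ shows that $\varphi$ has $X_m^-/Q_m\to0$ at $m\asymp d$. Its Wronskian with $\psi$ then gives $X_m^+\to\frac12$. With Eqs. (15)–(17), this yields

$$2\sqrt{c_nc_d}\,e^{z(\tau_d-\tau_n)}\hat G_{nd}\to e^{(S-1)\zeta^3/3}.\tag{27}$$

The same estimates bound the left side by $C\lambda^C$ for all $\omega$, and give $|\hat G_{dd}|\lesssim1/c_d$ for $|z|\le\kappa c_d$.

Suppose $|z|\le\kappa c_d$. Equation (15) applies equally with $c(x+\gamma)$ in place of $c(x)$. Just below the impurity, both impedances therefore equal $z(1-e^{-\theta_d})^{-1}[1+O(1/(\sigma\tau_d))]$. Finitely many steps of the recursion

$$\tilde Z_m=(1+\gamma_m)z+\left(\tilde Z_{m+1}^{-1}+z/\tilde c_m^2\right)^{-1}$$

and of its pure counterpart give

$$\Delta Z=\gamma z+O\!\left(\frac{|z|^2}{c_d}+\frac{c_d}{\sigma\tau_d}\right).\tag{28}$$

The last term is $o(\sigma)$ by Eq. (6). Thus $|T|\lesssim\sigma\lambda$, and $T\sim\gamma z$ for fixed $\zeta$.

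Suppose instead $|z|>\kappa c_d$. The spectral measure of grain $d$ has mean zero and second moment at most $2c_d^2$. Jensen's inequality gives $\mathrm{Re}\,\hat G_{dd}\ge\sigma/(|z|^2+2c_d^2)$. Both Green functions are $O(1/\sigma)$, so $|T|\lesssim\sigma\lambda^4$. Equation (23) absorbs all these powers of $\lambda$, and dominated convergence in Eq. (26) proves Eqs. (24) and (25).

For the nonlinear statement, put $s'=\sigma(t-\tau_d)$ and consider times with $s'\le C$. We first show that the two motions agree closely above depth $d/2$. Their difference, in the variables $\tilde v-v$ and $\tilde c(\tilde w-w)$, obeys the linearized equations with a bounded nearest-neighbor perturbation. It has a source on $m\ge d$ of norm at most $Cc_d(\sum_{m\ge d-1}e_m)^{1/2}$.

With the weight $\exp[(\tau_d-\tau_m)_+]$, this system has a growth rate bounded independently of $d$. Apply Eq. (8) with a fixed $r$ larger than twice that rate. Since $D_d$ and $1/\sigma$ are $o(\tau_d)$, the weighted norm is at most $e^{o(\tau_d)}$. The difference on $m\le d/2$ therefore has norm $O(e^{-\kappa\tau_d})$.

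Now let $U_m=\int_0^tv_m^s\,dt'$. It is the displacement of the linearized impure chain under the forces $-\gamma_m\dot v_m+g_{m-1}-g_m$, where

$$g_m=\tilde R_m(\tilde w_m)-\tilde R_m(w_m)+\tilde f_m(w_m)-f_m(w_m).$$

By Eq. (7), the first difference is $O(c_m^2|U_m-U_{m+1}|/\tau_m)$. The second vanishes for $m<d$ and is $O(|y_m|/\tau_m)$ otherwise. Equation (8) and the preceding paragraph give

$$\|g/c\|_2\lesssim(c_d/\tau_d)\|U\|_2+e^{s'}/d.$$

The response to the forces $-\gamma_m\dot v_m$ alone is the time convolution $U_n^0=-\sum_m\gamma_m\tilde G_{nm}*v_m$. Equation (4) gives $\|U^0\|_2\lesssim A_de^{s'}/\sigma$. The spectral theorem and $|\sin|\le1$ give $\|U-U^0\|_2\lesssim\int_0^t\|g/c\|_2\,dt'$. For $p<3$ we have $c_d/(\sigma\tau_d)\asymp\sigma^2/c_d\to0$. Taking suprema in time, we obtain

$$e^{-s'}\|U-U^0\|_2\lesssim\frac{\sigma A_d}{c_d}+\frac1{\sigma d}=o\!\left(\frac{A_d}{c_d}\right).\tag{29}$$

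For $m$ in the impurity, Eqs. (26)–(28) and the impedance recursion give $2c_de^{z(\tau_d-\tau_n)}\hat{\tilde G}_{nm}\to1$, with the bound $C\lambda^C$. For $|z|>\kappa c_d$ this bound uses only $|\hat{\tilde G}_{nm}|\lesssim1/\sigma$ and $\sigma(\tau_d-\tau_n)=O(1)$.

By causality we may cut off $v_m$ at a large fixed $s'$. Its rescaled transform then converges uniformly, by Eq. (4) with $\rho=2$. The transform of a test function decays faster than any power of $\lambda$. Parseval's identity and Eq. (29) therefore give

$$\frac{c_d}{A_d}\,U_n(2\tau_d-\tau_n+s/\sigma)\to-\frac{\gamma v_i}2\Psi_b(s)$$

as distributions. Differentiating in $s$ completes the proof.

We can now read off the backscattering laws for weak impulses and $p<3$. At $\vartheta=1$, Eqs. (4) and (24) give the ratio of the backscattered leading peak $v_b$ to the incident one:

$$\frac{v_b(d)}{v(d)}\sim-\frac\gamma2\,\frac{\Psi_{1+b}^*}{\Psi_b^*}\left[\frac{4(3-p)}p\right]^{1/3}d^{-1/3}.\tag{30}$$

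Thus $\beta=1/3$ for all these force laws.

On the way up, the Hertzian peak is multiplied by $\vartheta^{-1/12}(2-\sqrt\vartheta)^{-7/10}$. This factor stays between $0.83$ and $1$ for $0.01\le\vartheta\le1$. Falling impedance and continued dispersion almost cancel, which accounts for the nearly solitary up-going wave reported in Ref. [3].

Closer to the surface the cancellation fails. By Eq. (25), the returned peak $v_r$ obeys

$$\frac{v_r}{v_i}\sim-2^{-(2+2b)/3}\,\gamma\,\Psi_{1+2b}^*A_d^2\ \propto\ d^{-2\alpha}.\tag{31}$$

Its exponent is $2\alpha=4/[3(p+1)]$, and not $\alpha+\beta$.

In conclusion, the leading peak in the nonlinear chain obeys one asymptotic law for all impulses, with $\alpha=2/[3(p+1)]$ and an amplitude proportional to $v_i$. The depth at which this law sets in may depend on $v_i$, but any dependence of the exponent on the impulse is transient. For Hertzian contact, the exponents of propagation, reflection, and return are $4/15$, $1/3$, and $8/15$, in place of $0.250$, $0.167$, and $0.417$. The first is proved pointwise for every impulse. The second is proved pointwise in the linearized chain, and after time averaging for every impulse. The up-going and return laws are proved only in the linearized chain, and their extension to finite impulses remains open.

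---

[1] V. F. Nesterenko, J. Appl. Mech. Tech. Phys. **24**, 733 (1983).

[2] R. S. Sinkovits and S. Sen, Phys. Rev. Lett. **74**, 2686 (1995); S. Sen, M. Manciu, and J. D. Wright, Phys. Rev. E **57**, 2386 (1998).

[3] J. Hong and H. Kim, arXiv:patt-sol/9808008.

[4] J. Hong, J.-Y. Ji, and H. Kim, Phys. Rev. Lett. **82**, 3058 (1999).

[5] J. Hong, H. Kim, and J.-P. Hwang, Phys. Rev. E **61**, 964 (2000); J. Hong and A. Xu, Phys. Rev. E **63**, 061310 (2001).

[6] A. Xu, arXiv:cond-mat/0302055.

[7] E. Somfai, J.-N. Roux, J. H. Snoeijer, M. van Hecke, and W. van Saarloos, Phys. Rev. E **72**, 021301 (2005).

[8] T. Mizumachi, arXiv:0906.1320.

[9] Z. Benzaid and D. A. Lutz, Stud. Appl. Math. **77**, 195 (1987). For Jacobi matrices with growing entries, see S. Naboko and S. Simonov, arXiv:1911.10282, and D. R. Yafaev, arXiv:2305.19680.
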